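\documentclass[10pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\CR}{cr}

\begin{document}

\title{Sine-Gordon $Y$-systems by telescoping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tateo attached a sine-Gordon and a reduced sine-Gordon $Y$-system to every finite continued fraction, and he conjectured their periods and their dilogarithm identities. Nakanishi and Stella proved these conjectures using cluster algebras. We give a short elementary proof that treats the two families together. The $Y$-variables are written as cross-ratios indexed by the steps of the Euclidean algorithm. The $Y$-system is then a telescoping product of Ptolemy relations, and the dilogarithm identity, including its constant, is a telescoping sum of five-term relations.
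\end{abstract}

\maketitle

\section{Introduction}

$Y$-systems arose in the early 1990s as the functional relations behind the thermodynamic Bethe ansatz. Many of them were observed to have two properties: all solutions are periodic, and the sum of the Rogers dilogarithm over a period does not depend on the solution.

Tateo \cite{T} found two such families, the \emph{sine-Gordon} (SG) and the \emph{reduced sine-Gordon} (RSG) $Y$-systems, and conjectured both properties for them. Each system depends on a continued fraction with $F$ terms. For $F=1$ they are the $Y$-systems of types $D$ and $A$, which were treated in \cite{FS,GT,CGT,C}. For every $F$, Gliozzi and Tateo \cite{GT} solved the RSG system by cross-ratios of a periodic sequence, which gives its periodicity. Nakanishi and Tateo \cite{NT} settled both families for $F=2$.

The general case is due to Nakanishi and Stella \cite{NS}. They construct a triangulation of a polygon, establish its quasi-reflection symmetry, and identify the $Y$-system with a sequence of mutations. Their dilogarithm identities come from a theorem on periods of cluster algebras \cite{N}, the sign-coherence of $c$-vectors, and a count of tropical signs by laminations.

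Here we reprove the two main results of \cite{NS} for all continued fractions: the periodicity, with the minimal periods (Theorem \ref{thm:period}), and the dilogarithm identities (Theorem \ref{thm:dilog}). No triangulations, cluster algebras or tropical signs are needed. We use only the relations of Euler and Abel for the dilogarithm, invariance of domain, and analytic continuation. We do not discuss the cluster structure or the $T$-systems found in \cite{NS}.

The method can be seen on the data $(6,4,3)$, the running example of \cite{NS}. Start from the vector $(0,-106)$ and add $(1,17)$ six times to reach $(6,-4)$. Add this vector four times to $(1,17)$ to reach $(25,1)$, and add the latter three times to $(6,-4)$ to reach $(81,-1)$. The first coordinates met on the way include all the shifts in the $Y$-system. The second coordinates perform the subtractive Euclidean algorithm on $106$ and $17$. To the step that subtracts $\xi$ from $\eta$ we attach the cross-ratios of
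\[
w_i,\quad w_{i+\xi},\quad w_{i+\eta},\quad w_{i+\xi+\eta},
\]
where $w_{i+106}=\lambda w_i$, with $\lambda=1$ for RSG and $\lambda>1$ for SG. The contributions of consecutive steps cancel, both in the long products of the $Y$-system and in the dilogarithm sum.

Several ingredients are borrowed. For RSG our solution is that of \cite{GT}, and its two coordinates correspond to the two indexings of the polygon in \cite[Section 5.7]{NS}. For SG it extends to all $F$ the quasi-periodic solution of type $D$ found by Caracciolo, Gliozzi and Tateo \cite{CGT}. The papers \cite{GT,CGT} are the closest to ours. They contain the ideas of obtaining generality from a parameter count (see also \cite{V}), and of obtaining dilogarithm identities by cancelling faces of tetrahedra, with explicit constants for $F=1$ and in examples. For further families \cite{CGT} refers to Caracciolo's thesis, which we have not seen. Our form of the Ptolemy relation is the $T$-system that Kuniba, Sakai and Suzuki \cite{KSS} used for a related continued fraction $Y$-system. Attaching one tetrahedron to each Euclidean step is the pattern of layered triangulations \cite{JR}, and the five-term relation has been used to sum dilogarithm series, for instance in \cite{S}. Our contribution is the SG solution for all $F$, its verification by telescoping, and the function $H$ of \eqref{eq:H}, which evaluates all the dilogarithm sums.

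Section 2 sets up the arithmetic. Section 3 defines the $Y$-systems and states the periodicity. Section 4 constructs the solutions and proves the periodicity. Section 5 states and proves the dilogarithm identities.

\section{Continued fractions}

Fix positive integers $n_1,\dots,n_F$ with $n_1\ge2$. As in \cite{NS}, the one-term sequence $(2)$ is left out. Put $\eps_a=(-1)^{a-1}$, and define
\begin{align*}
p_0&=0,\quad p_1=1,& p_{a+1}&=n_ap_a+p_{a-1},\\
r_{F+2}&=r_{F+1}=1,& r_a&=n_ar_{a+1}+r_{a+2}\qquad(1\le a\le F).
\end{align*}
Thus $p_a/p_{a+1}=1/(n_a+1/(n_{a-1}+\dots+1/n_1))$. We write
\[
r=r_1,\qquad s=r_2 .
\]
We have $r\ge5$, except that $r=4$ for the sequence $(3)$. In \cite{NS} the numbers $p_{a+1}$ and $r_a$ are called $q_a$ and $r^{(a)}$.

\begin{prop}\label{prop:cf}
(a) The integers $r$ and $s$ are coprime.

(b) We have $r=p_F+p_{F+1}=1+\sum_{a=1}^Fn_ap_a$.

(c) We have
\begin{equation}\label{eq:AF}
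A_F:=\sum_{a=1}^{F-1}\frac{\eps_a}{p_ap_{a+1}}+\frac{\eps_F}{p_Fr}=\frac sr .
\end{equation}
\end{prop}

\begin{proof}
By the recursions, neither $\gcd(r_{a+1},r_{a+2})$ nor $p_{a+1}r_{a+1}+p_ar_{a+2}$ depends on $a$. Comparing $a=0$ with $a=F$ gives (a) and the first equality in (b). The second follows by summing $n_ap_a=p_{a+1}-p_{a-1}$. For (c), sum
\[
\frac{\eps_ar}{p_ap_{a+1}}=\frac{\eps_ar_{a+1}}{p_a}-\frac{\eps_{a+1}r_{a+2}}{p_{a+1}}
\]
over $1\le a\le F-1$.
\end{proof}

The two recursions combine into one. The vectors $e_a=(p_a,\eps_ar_{a+1})$, for $0\le a\le F+1$, satisfy
\begin{equation}\label{eq:e}
e_0=(0,-r),\quad e_1=(1,s),\quad e_{a+1}=n_ae_a+e_{a-1},\quad e_F+e_{F+1}=(r,0).
\end{equation}
In particular they lie in the lattice
\[
\Lambda=\{v=(t_v,x_v)\in\mathbb Z^2\mid x_v\equiv s\,t_v \bmod r\}.
\]

From now on, $\delta=1$ in the RSG case and $\delta=0$ in the SG case. The \emph{nodes of generation $a$} are the following pairs $k=(a,m)$, each carrying a vector $v_k\in\Lambda$:
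\begin{align*}
v_{(1,m)}&=e_0+(m+1)e_1&&(\delta\le m\le n_1-2),\\
v_{(a,m)}&=e_{a-1}+(m-1)e_a&&(2\le a\le F,\ 1\le m\le n_a).
\end{align*}
We order the nodes lexicographically. The first generation is empty for RSG with $n_1=2$. Whenever a node is called $k$, its generation is called $a$.

Write $v_k=(t_k,-\eps_a\eta_k)$. Along generation $a$, the vector $v_k$ moves in steps of $e_a$ and ends at $e_{a+1}-e_a$. Accordingly $\eta_k$ decreases in steps of $r_{a+1}$ and ends at $r_{a+1}+r_{a+2}$. It starts at $r-(1+\delta)s$ if $a=1$, and at $r_a$ if $a\ge2$. Since $r_a+r_{a+1}\le r_2+r_3<r$ for $a\ge2$, every node satisfies
\begin{equation}\label{eq:ineq}
0<t_k<p_{a+1},\qquad r_{a+1}<\eta_k,\qquad \eta_k+r_{a+1}\le r-\delta .
\end{equation}

\begin{ex}\label{ex:643}
For $(6,4,3)$ we have $r=106$, $s=17$, and $e_1=(1,17)$, $e_2=(6,-4)$, $e_3=(25,1)$. In the RSG case the vectors $v_k$ are
\[
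\begin{array}{lllll}
a=1:&(2,-72),&(3,-55),&(4,-38),&(5,-21),\\
a=2:&(1,17),&(7,13),&(13,9),&(19,5),\\
a=3:&(6,-4),&(31,-3),&(56,-2).
\end{array}
\]
In the SG case the list begins with the extra vector $(1,-89)$.
\end{ex}

\section{RSG and SG $Y$-systems}

\subsection{The relations}
For any function $f$ we abbreviate
\[
f(u\pm t):=f(u+t)\,f(u-t).
\]
There is a variable $Y_k(u)$ for each node $k$ and each $u\in\mathbb Z$. The SG system has two more families of variables, $Y_{\bar1}(u)$ and $Y_{\bar2}(u)$. We do not count $\bar1$ and $\bar2$ as nodes. Put
\[
G_k=(1+Y_k^{\eps_a})^{\eps_a}.
\]
Let $k^+$ and $k^-$ be the successor and the predecessor of $k$. Let $k_0$ be the first of all nodes, and let $\ell(a)$ be the last node of generation $a$. A factor $G$ indexed by a node that does not exist is $1$. Set $C_a=G_{\ell(a-2)}$ for $a\ge3$, and
\begin{align*}
\text{RSG:}\quad C_1&=1,& C_2&=G_{k_0},\\
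\text{SG:}\quad C_1&=(1+Y_{\bar1})(1+Y_{\bar2}),& C_2&=(1+Y_{\bar1}^{-1})^{-1}(1+Y_{\bar2}^{-1})^{-1}.
\end{align*}

\begin{defn}[\cite{T}]
The \emph{RSG and SG $Y$-systems} consist of the following relations. If $k$ is not the first node of its generation, then
\begin{equation}\label{eq:Y1}
Y_k(u\pm p_a)=G_{k^+}(u)\,G_{k^-}(u).
\end{equation}
If $k$ is the first node of its generation, then
\begin{equation}\label{eq:Y2}
Y_k(u\pm p_a)=G_{k^+}(u)\,C_a(u)\prod_{l}\bigl[(1+Y_l^{\eps_a})(u\pm t_l)\bigr]^{\eps_a},
\end{equation}
where $l$ runs over the nodes of generation $a-1$ (there are none if $a=1$). In the SG case we also require
\begin{equation}\label{eq:Y3}
Y_{\bar1}(u\pm1)=1+Y_{(1,0)}(u),\qquad Y_{\bar2}(u\pm1)=1+Y_{(1,0)}(u).
\end{equation}
\end{defn}

\begin{rem}
These are the systems of \cite[Section 3]{NS}, with $Y_{(a,m)}=Y^{(a)}_m$. Indeed, $t_{(1,m)}=m+1$, and $t_{(a-1,m)}=p_a-(n_{a-1}+1-m)p_{a-1}$ for $a\ge3$. For RSG with $n_1=2$, the factor $C_2=G_{(2,1)}$ is the loop of the tadpole diagram. When $n_a=1$, the factor written with $Y^{(a)}_2$ in \cite{NS} is to be read as $G_{k^+}$, as in \cite[(2.9)]{T}.
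\end{rem}

Let $\cY_+$ consist of the $Y_k(u)$ with $u\equiv t_k+p_a \bmod 2$ and, for SG, of the $Y_{\bar1}(u)$, $Y_{\bar2}(u)$ with $u$ odd. Let $\cY_-$ consist of the other variables.

No relation mixes $\cY_+$ and $\cY_-$. To see this, note that the left side of \eqref{eq:Y1} or \eqref{eq:Y2} lies in $\cY_+$ exactly when $u\equiv t_k$. The number $t+p$ attached to a node equals $t_k+2p_a$ for $k^+$, equals $t_k$ for $k^-$ in \eqref{eq:Y1} and for $\ell(a-2)$ in \eqref{eq:Y2}, and equals $3$ for $k_0$ in the RSG case. The remaining factors are covered by $t_{(a,1)}=p_{a-1}$ for $a\ge2$ and $t_{(1,0)}=1$. So the system splits into two independent copies, which are exchanged by $u\mapsto u+1$.

Call a variable in $\cY_+$ \emph{initial} if it is $Y_k(u)$ with $0\le u<2p_a$, or $Y_{\bar1}(1)$, or $Y_{\bar2}(1)$. By Proposition \ref{prop:cf}(b), the number of initial variables is
\[
d=r-3\delta .
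\]

\begin{prop}\label{prop:initial}
Every point of $\mathbb R_{>0}^d$ is the tuple of initial values of exactly one positive solution for $\cY_+$. Each variable in $\cY_+$ is a subtraction-free rational function of the initial ones.
\end{prop}

\begin{proof}
Each relation has a left side $Y(u\pm p)$, and by \eqref{eq:ineq} all arguments on its right side lie strictly between $u-p$ and $u+p$. Solve it for $Y(u+p)$ if $u\ge p$, and for $Y(u-p)$ otherwise. The relations of the first kind define the non-initial variables with nonnegative argument, in increasing order of the argument. Those of the second kind then define the variables with negative argument, in decreasing order. Every relation is used exactly once.
\end{proof}

\subsection{Periodicity}
The first main theorem is an identity between these rational functions. It therefore holds for solutions in any semifield, and for complex solutions that avoid $0$ and $-1$.

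\begin{thm}[\cite{GT} for RSG, \cite{NS}]\label{thm:period}
In both systems, $Y_k(u+2r)=Y_k(u)$ for every node $k$. In the SG system,
\[
\bigl(Y_{\bar1}(u+2r),Y_{\bar2}(u+2r)\bigr)=
\begin{cases}
(Y_{\bar1}(u),Y_{\bar2}(u))& r\text{ even},\\
(Y_{\bar2}(u),Y_{\bar1}(u))& r\text{ odd}.
\end{cases}
\]
The minimal period of the RSG system is $2r$, except for the sequence $(3)$, where it is $4$. The minimal period of the SG system is $2r$ for even $r$ and $4r$ for odd $r$.
\end{thm}

The proof is given in Section \ref{subsec:period}.

\section{Realization of RSG and SG $Y$-systems by cross-ratios}

\subsection{Ptolemy relation}
We use the cross-ratio
\[
\CR(z_1,z_2,z_3,z_4)=\frac{(z_2-z_1)(z_4-z_3)}{(z_3-z_1)(z_4-z_2)}.
\]
The Ptolemy relation
\begin{equation}\label{eq:ptolemy}
(z_3-z_1)(z_4-z_2)=(z_2-z_1)(z_4-z_3)+(z_4-z_1)(z_3-z_2)
\end{equation}
shows that rotating the arguments by one place turns $\CR$ into $1-\CR$. Hence $0<\CR<1$ on every \emph{cyclically ordered} quadruple, that is, on every rotation of a strictly increasing one.

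\begin{defn}
A \emph{configuration} is a sequence $(w_i)_{i\in\mathbb Z}$ of positive real numbers with $w_{i+r}=\lambda w_i$ for a constant $\lambda$, such that
\begin{align*}
\text{RSG:}&\quad \lambda=1\ \text{ and }\ w_0<w_1<\dots<w_{r-1},\\
\text{SG:}&\quad \lambda>1\ \text{ and }\ w_0<w_1<\dots<w_r .
\end{align*}
\end{defn}

Fix a configuration and put $\langle i,j\rangle=(w_j-w_i)/\sqrt{w_iw_j}$. Then $\langle i+r,j+r\rangle=\langle i,j\rangle$. For $v\in\Lambda$ and $u\equiv t_v \bmod 2$, define
\[
T_v(u)=\langle j,j+x_v\rangle,\qquad j=s(u-t_v)/2 .
\]
Only $j$ modulo $r$ matters here, and $st_v\equiv x_v$. Therefore
\begin{equation}\label{eq:T}
T_v(u+2r)=T_v(u),\qquad T_{-v}=-T_v,\qquad\text{and for RSG}\quad T_{v+e_0}=T_v .
\end{equation}

Call $v$ \emph{regular} if $0<|x_v|\le r-\delta$. Then $T_v$ never vanishes. For regular $v,e$ and $u\equiv t_v+t_e \bmod 2$, define
\[
R_{v,e}(u)=\frac{T_v(u\pm t_e)}{T_e(u\pm t_v)},\qquad
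Z_{v,e}(u)=\frac{T_{v+e}(u)\,T_{v-e}(u)}{T_e(u\pm t_v)} .
\]
We will freely use $R_{v,e}=R_{-v,e}=R_{v,-e}=R_{e,v}^{-1}$.

\begin{lem}\label{lem:key}
For regular $v,e$, and with $j=s(u-t_v-t_e)/2$, we have
\begin{equation}\label{eq:A}
1+Z_{v,e}(u)=R_{v,e}(u)=\CR(w_j,w_{j+x_e},w_{j+x_v},w_{j+x_v+x_e})^{-1}.
\end{equation}
If $v+e$ and $v-e$ are also regular, then
\begin{align}
Z_{v,e}(u\pm t_e)&=R_{v+e,e}(u)\,R_{v-e,e}(u)&&(u\equiv t_v \bmod 2),\label{eq:B}\\
(1+Z_{v,e}^{-1})(u\pm t_v)&=R_{v,v+e}(u)/R_{v-e,v}(u)&&(u\equiv t_e \bmod 2).\label{eq:C}
\end{align}
\end{lem}

\begin{proof}
Let $z_1,\dots,z_4$ be the four points in \eqref{eq:A}. After division by $\sqrt{z_1z_2z_3z_4}$, the relation \eqref{eq:ptolemy} reads, term by term,
\[
T_v(u\pm t_e)=T_e(u\pm t_v)+T_{v+e}(u)\,T_{v-e}(u).
\]
This gives \eqref{eq:A}, and also $1+Z_{v,e}(u)^{-1}=T_v(u\pm t_e)/(T_{v+e}(u)T_{v-e}(u))$. The left sides of \eqref{eq:B} and \eqref{eq:C} are therefore
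\[
\frac{T_{v+e}(u\pm t_e)\,T_{v-e}(u\pm t_e)}{T_e(u\pm t_{v+e})\,T_e(u\pm t_{v-e})}
\quad\text{and}\quad
\frac{T_v(u\pm t_{v+e})\,T_v(u\pm t_{v-e})}{T_{v+e}(u\pm t_v)\,T_{v-e}(u\pm t_v)} .
\]
These are the right sides, by the definition of $R$.
\end{proof}

\subsection{Construction of solutions}
For every node $k$, the vectors $e_a$, $v_k$, $v_k+e_a$ and $v_k-e_a$ are regular by \eqref{eq:ineq}. For $Y_k(u)\in\cY_+$ we set
\begin{equation}\label{eq:sol}
Y_k(u)=Z_{v_k,e_a}(u)^{\eps_a},\qquad\text{so that}\qquad G_k=R_{v_k,e_a}^{\eps_a}.
\end{equation}
Applying \eqref{eq:A} to the pair $(-\eps_av_k,\eps_ae_a)$, which has the same $R$, we get
\begin{equation}\label{eq:cross}
\frac1{1+Y_k(u)^{\eps_a}}=\CR(w_i,w_{i+\xi},w_{i+\eta},w_{i+\xi+\eta}),
\end{equation}
where $\xi=r_{a+1}$, $\eta=\eta_k$, and $i=s(u+\eps_a(t_k-p_a))/2$. This quadruple is cyclically ordered by \eqref{eq:ineq}, so $Y_k(u)>0$. When $u$ increases by $2$, the index $i$ increases by $s$. Hence $i$ runs once through the residues modulo $r$ as $u$ runs through its $r$ allowed values in $[0,2r)$.

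In the SG case, for odd $u$ and $j=s(u-1)/2$, we also define the positive numbers
\begin{equation}\label{eq:y}
\begin{split}
y(u)&=-\lambda^{1/2}\,\frac{T_{e_0+e_1}(u)}{T_{e_1}(u)}=\frac{w_{j+r}-w_{j+s}}{w_{j+s}-w_j},\\
y'(u)&=-\lambda^{-1/2}\,\frac{T_{e_0+e_1}(u)}{T_{e_1}(u)}=\frac{w_j-w_{j+s-r}}{w_{j+s}-w_j},
\end{split}
\end{equation}
and we set
\begin{equation}\label{eq:fork}
\bigl(Y_{\bar1}(u),Y_{\bar2}(u)\bigr)=
\begin{cases}
(y(u),y'(u))&u\equiv1\bmod4,\\
(y'(u),y(u))&u\equiv3\bmod4.
\end{cases}
\end{equation}
The function $T_{e_0}$ is the constant $\lambda^{-1/2}-\lambda^{1/2}$. Hence
\begin{equation}\label{eq:fork1}
(1+y)(1+y')=\frac{(\lambda-1)(1-\lambda^{-1})\,w_jw_{j+s}}{(w_{j+s}-w_j)^2}
=\frac{T_{e_0}^2}{T_{e_1}^2}=R_{e_0,e_1}.
\end{equation}
Dividing by $yy'=T_{e_0+e_1}^2/T_{e_1}^2$ gives
\begin{equation}\label{eq:fork2}
(1+1/y)(1+1/y')=R_{e_0,e_0+e_1}.
\end{equation}

\begin{ex}
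In Example \ref{ex:643}, the product in \eqref{eq:Y2} for $k=(3,1)$ has eight factors, at distances $1,7,13,19$ from $u$. By \eqref{eq:C} it equals
\[
\frac{R_{(1,17),(7,13)}}{R_{(-5,21),(1,17)}}\cdot
\frac{R_{(7,13),(13,9)}}{R_{(1,17),(7,13)}}\cdot
\frac{R_{(13,9),(19,5)}}{R_{(7,13),(13,9)}}\cdot
\frac{R_{(19,5),(25,1)}}{R_{(13,9),(19,5)}} .
\]
The surviving denominator is $C_3=G_{(1,4)}$. The surviving numerator is $R_{v_k-e_3,e_3}$, as \eqref{eq:B} requires.
\end{ex}

\begin{thm}\label{thm:sol}
For every configuration, \eqref{eq:sol} and \eqref{eq:fork} define a positive solution of the $Y$-system for $\cY_+$.
\end{thm}

\begin{proof}
In \eqref{eq:Y3} the powers of $\lambda$ cancel, and each left side becomes $R_{e_0+e_1,e_1}(u)=1+Y_{(1,0)}(u)$. For a node $k$, formula \eqref{eq:B} gives
\[
Y_k(u\pm p_a)=R_{v_k+e_a,e_a}(u)^{\eps_a}\,R_{v_k-e_a,e_a}(u)^{\eps_a}.
\]

\emph{The first factor} is $G_{k^+}(u)$. This is immediate from \eqref{eq:sol} unless $k=\ell(a)$, in which case $v_k+e_a=e_{a+1}$. If $a<F$, then $R_{e_{a+1},e_a}^{\eps_a}=R_{e_a,e_{a+1}}^{\eps_{a+1}}=G_{(a+1,1)}$. If $a=F$, then $T_{e_{F+1}+e_F}=0$ by \eqref{eq:e}, so $R_{e_{F+1},e_F}=1$ by \eqref{eq:A}.

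\emph{The second factor} is $G_{k^-}(u)$ if $k$ is not first in its generation. This proves \eqref{eq:Y1}. If $k$ is first in generation $1$, the second factor is $R_{e_0+\delta e_1,e_1}$. This equals $C_1$, by \eqref{eq:T} for RSG and by \eqref{eq:fork1} for SG.

It remains to treat $k=(a,1)$ with $a\ge2$, where the second factor is $R_{e_a-e_{a-1},e_a}^{\eps_a}$. The vectors of generation $a-1$ are $b+e_{a-1},\,b+2e_{a-1},\dots,\,e_a-e_{a-1}$, where
\[
b=e_0+\delta e_1\quad(a=2),\qquad b=e_{a-2}-e_{a-1}\quad(a\ge3).
\]
For a node $l$ of that generation we have $Y_l^{\eps_a}=Z_{v_l,e_{a-1}}^{-1}$. So \eqref{eq:C} telescopes to
\[
\prod_l(1+Y_l^{\eps_a})(u\pm t_l)=\frac{R_{e_a-e_{a-1},e_a}(u)}{R_{b,b+e_{a-1}}(u)} .
\]
This also holds if the generation is empty, since then $b=e_a-e_{a-1}$. Thus \eqref{eq:Y2} reduces to $R_{b,b+e_{a-1}}^{\eps_a}=C_a$, which we now check.
\begin{itemize}
\item For $a\ge3$, the left side is $R_{e_{a-1}-e_{a-2},e_{a-2}}^{\eps_{a-2}}=G_{\ell(a-2)}$. If generation $a-2$ is empty, it is $R_{e_0+e_1,e_1}=1$, as required.
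\item For $a=2$ and RSG, the left side is $R_{e_0+2e_1,e_1}$ by \eqref{eq:T}. This is $G_{(1,1)}$ if $n_1\ge3$, and it is $R_{e_1,e_2}^{-1}=G_{(2,1)}$ if $n_1=2$.
\item For $a=2$ and SG, the equality is \eqref{eq:fork2}.\qedhere
\end{itemize}
\end{proof}

\subsection{Generality of the solutions}
For the last node $\ell(F)$ we have $(\xi,\eta)=(1,2)$. By \eqref{eq:cross}, the solution therefore determines the $r$-periodic sequence
\[
c_i=\CR(w_i,w_{i+1},w_{i+2},w_{i+3})\qquad(i\in\mathbb Z).
\]

\begin{lem}\label{lem:rigid}
Two configurations $w,w'$ with the same sequence $(c_i)$ differ by a M\"obius transformation. In the SG case they are proportional.
\end{lem}

\begin{proof}
Let $g$ be the M\"obius transformation with $g(w_i)=w'_i$ for $i=0,1,2$. Three distinct points and a cross-ratio determine the fourth point, so $g(w_i)=w_i'$ for all $i$, by induction in both directions. In the SG case, letting $i\to-\infty$ and $i\to\infty$ shows that $g$ fixes $0$ and $\infty$.
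\end{proof}

\begin{prop}\label{prop:open}
The set of initial values of the solutions in Theorem \ref{thm:sol} contains a nonempty open subset of $\mathbb R_{>0}^d$.
\end{prop}

\begin{proof}
Consider the configurations with $(w_0,w_1,w_2)=(1,2,3)$ for RSG, and those with $w_0=1$ for SG. They form a nonempty open subset of $\mathbb R^d$, with coordinates $w_3,\dots,w_{r-1}$ and $w_1,\dots,w_r$ respectively. The map sending such a configuration to its initial values is continuous. It is injective by Proposition \ref{prop:initial} and Lemma \ref{lem:rigid}. By invariance of domain \cite[Theorem 2B.3]{H}, a continuous injective map from an open subset of $\mathbb R^d$ to $\mathbb R^d$ has open image.
\end{proof}

\subsection{Proof of Theorem \ref{thm:period}}\label{subsec:period}
It suffices to prove the identities for $\cY_+$. They hold for the solutions of Theorem \ref{thm:sol}, by \eqref{eq:T} and \eqref{eq:fork}. Both sides are rational functions of the initial values, so they hold identically by Proposition \ref{prop:open}.

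We turn to minimality. A period cannot be odd, because $\cY_+$ and $\cY_-$ are independent. If $2h$ is a period, then $c_{i+hs}=c_i$ for all $i$ and all configurations.

For RSG, the cross-ratio $c_i$ depends on exactly those of $w_0,\dots,w_{r-1}$ whose indices lie in $\{i,\dots,i+3\}$ modulo $r$. If $r\ge5$, this set determines $i$ modulo $r$. Hence $r\mid hs$, and so $r\mid h$. If $r=4$, the system is $Y(u\pm1)=1$, whose minimal period is $4$.

For SG, Lemma \ref{lem:rigid} shows that $(w_{i+hs})$ is proportional to $(w_i)$. Thus $w_{hs+1}/w_{hs}=w_1/w_0$. The $r$ ratios $w_{i+1}/w_i$, for $i$ modulo $r$, are arbitrary numbers greater than $1$, so again $r\mid h$. Finally, $2r$ is not a period for odd $r$, because $y=\lambda y'\ne y'$. \qed

\section{Dilogarithm identities}

\subsection{Tateo's identities}
We normalize the Rogers dilogarithm $L$ by
\[
\cL(x)=\frac6{\pi^2}L(x)=-\frac3{\pi^2}\int_0^x\Bigl(\frac{\log(1-t)}t+\frac{\log t}{1-t}\Bigr)dt .
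\]
It is real analytic on $(0,1)$. For $x,z\in(0,1)$ it satisfies the relations of Euler and Abel (see \cite{K}):
\begin{gather}
\cL(x)+\cL(1-x)=1,\label{eq:euler}\\
\cL(x)+\cL(z)=\cL(xz)+\cL\Bigl(\frac{x(1-z)}{1-xz}\Bigr)+\cL\Bigl(\frac{z(1-x)}{1-xz}\Bigr).\label{eq:abel}
\end{gather}
The second main theorem is the following.

\begin{thm}[\cite{NS}]\label{thm:dilog}
For every positive solution for $\cY_+$ we have
\[
\sum\cL\Bigl(\frac1{1+Y(u)}\Bigr)=M_+,\qquad
\sum\cL\Bigl(\frac{Y(u)}{1+Y(u)}\Bigr)=M_- ,
\]
where the sums run over all variables $Y(u)\in\cY_+$ with $0\le u<2r$. With $A_F$ as in \eqref{eq:AF}, the constants are
\begin{align*}
\text{RSG:}\quad M_+&=r\Bigl(\sum_{a\text{ even}}n_a+2-6A_F\Bigr),&
M_-&=r\Bigl(\sum_{a\text{ odd}}n_a-4+6A_F\Bigr),\\
\text{SG:}\quad M_+&=r\Bigl(\sum_{a\text{ even}}n_a+1\Bigr),&
M_-&=r\sum_{a\text{ odd}}n_a .
\end{align*}
\end{thm}

\subsection{One step of the Euclidean algorithm}
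Let $f$ be the symmetric function of three distinct real numbers given by
\[
f(z_1,z_2,z_3)=\cL\Bigl(\frac{z_2-z_1}{z_3-z_1}\Bigr)\qquad\text{for }z_1<z_2<z_3 .
\]

\begin{lem}\label{lem:five}
For a cyclically ordered quadruple we have
\begin{align*}
\cL(\CR(z_1,z_2,z_3,z_4))={}&f(z_1,z_2,z_3)-f(z_1,z_2,z_4)\\
&+f(z_1,z_3,z_4)-f(z_2,z_3,z_4)+\chi,
\end{align*}
where $\chi$ counts how many of the inequalities $z_1>z_2$ and $z_3>z_4$ hold.
\end{lem}

\begin{proof}
For an increasing quadruple this is \eqref{eq:abel} with $x=(z_2-z_1)/(z_3-z_1)$ and $z=(z_3-z_1)/(z_4-z_1)$. Now rotate a cyclically ordered quadruple by one place. The alternating sum of the $f$'s changes sign, and $\chi$ becomes $1-\chi$. By \eqref{eq:euler}, the left side is likewise replaced by $1$ minus itself. So the formula is preserved.
\end{proof}

Fix a configuration. For positive integers $\xi,\eta$ with $\xi+\eta\le r-\delta$, put
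\begin{equation}\label{eq:H}
\begin{split}
\Phi(\xi,\eta)&=\sum_{i\bmod r}f(w_i,w_{i+\xi},w_{i+\xi+\eta}),\\
H(\eta,\xi)&=\Phi(\eta,\xi)-\Phi(\xi,\eta)+2\delta(\eta-\xi).
\end{split}
\end{equation}
The sum is well defined because $f$ is invariant under scaling by $\lambda$. Note that $H(\xi,\eta)=-H(\eta,\xi)$.

\begin{prop}\label{prop:step}
If $0<\xi<\eta$ and $\xi+\eta\le r-\delta$, then
\[
\sum_{i\bmod r}\cL\bigl(\CR(w_i,w_{i+\xi},w_{i+\eta},w_{i+\xi+\eta})\bigr)=H(\eta,\xi)-H(\eta-\xi,\xi).
\]
\end{prop}

\begin{proof}
Sum Lemma \ref{lem:five} over $i$. The terms $f$ contribute
\[
\Phi(\xi,\eta-\xi)-\Phi(\xi,\eta)+\Phi(\eta,\xi)-\Phi(\eta-\xi,\xi).
\]
The inequality $w_i>w_{i+\xi}$ holds for exactly $\xi$ residues $i$ in the RSG case, and never in the SG case. So the terms $\chi$ contribute $2\delta\xi$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:dilog}}
Each sum has $r(\sum_an_a+1-3\delta)=M_++M_-$ terms. By \eqref{eq:euler}, it is enough to prove the first identity. Its left side is a real analytic function of the initial values on the connected set $\mathbb R_{>0}^d$. By Proposition \ref{prop:open}, we may therefore assume that the solution comes from a configuration.

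Put $H_1=H(r-(1+\delta)s,s)$, and $H_a=H(r_a,r_{a+1})$ for $2\le a\le F+1$. Recall that along generation $a$ the number $\eta_k$ decreases in steps of $r_{a+1}$, from the first argument of $H_a$ down to $r_{a+1}+r_{a+2}$. By \eqref{eq:cross} and Proposition \ref{prop:step}, the sum over the nodes of this generation telescopes:
\[
\sum_{k,u}\cL\Bigl(\frac1{1+Y_k(u)^{\eps_a}}\Bigr)=H_a-H(r_{a+2},r_{a+1})=H_a+H_{a+1}.
\]
This remains true for an empty first generation, since then $r-2s=r_3$. For even $a$, we have $\cL(1/(1+Y_k))=1-\cL(1/(1+Y_k^{\eps_a}))$ by \eqref{eq:euler}. Since $H_{F+1}=H(1,1)=0$, the total contribution of the nodes is
\begin{equation}\label{eq:total}
r\sum_{a\text{ even}}n_a+\sum_{a=1}^F\eps_a(H_a+H_{a+1})=r\sum_{a\text{ even}}n_a+H_1 .
\end{equation}

\emph{The RSG case.} The sequence $w$ is $r$-periodic and $f$ is symmetric. So both $\Phi(r-2s,s)$ and $\Phi(s,r-2s)$ equal $\sum_{i\bmod r}f(w_{i-s},w_i,w_{i+s})$. Hence
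\[
H_1=2(r-3s)=r(2-6A_F)
\]
by Proposition \ref{prop:cf}(c), and \eqref{eq:total} equals $M_+$.

\emph{The SG case.} We must add the terms for $Y_{\bar1}$ and $Y_{\bar2}$. By \eqref{eq:y} and \eqref{eq:euler},
\[
\cL\Bigl(\frac1{1+y(u)}\Bigr)=f(w_j,w_{j+s},w_{j+r}),\qquad
\cL\Bigl(\frac1{1+y'(u)}\Bigr)=1-f(w_{j+s-r},w_j,w_{j+s}).
\]
As $u$ runs through the odd integers in $[0,2r)$, the index $j$ runs through the residues modulo $r$. These terms therefore add up to
\[
\Phi(s,r-s)+r-\Phi(r-s,s)=r-H_1 .
\]
Together with \eqref{eq:total} this gives $M_+$. \qed

\end{document}
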